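\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bh}{\mathbf h}
\newcommand{\bphi}{\bar\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Local limit theorems for nonuniformly hyperbolic\\ maps and flows with slow contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

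\begin{document}
\maketitle

\begin{abstract}
We prove the mixing local limit theorem for H\"older observables of nonuniformly hyperbolic maps and flows, without assuming contraction or expansion between returns to the base of the Young tower. Under a moment condition on the return time, an aperiodic observable that satisfies a central limit theorem or a stable law also satisfies its local version. For scalar observables, the local central limit theorem holds as soon as the return time is square-integrable. This settles a problem raised by Melbourne, P\`ene and Terhesiu.
\end{abstract}

\section{Introduction}

Let $f:M\to M$ be modelled by a Young tower~\cite{Y98,Y99}, so there are a set $Y\subset M$ and a return time $r:Y\to\Z^+$ for which $F=f^r$ is uniformly hyperbolic. The Birkhoff sums $v_n$ of a H\"older observable $v:M\to\R^d$ are known in great generality to converge in distribution after division by a suitable sequence $a_n$. A \emph{local} limit theorem gives the asymptotics, of order $a_n^{-d}$, for the probability that $v_n$ lies in a set of fixed size. The \emph{mixing} local limit theorem (MLLT) adds that, on this event, the initial and final states become independent.

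The usual proofs study twisted transfer operators for the noninvertible system obtained by collapsing stable leaves. When $f$ contracts these leaves exponentially, $v$ is cohomologous to a H\"older function on the quotient and nothing is lost. For intermittent diffeomorphisms and slowly mixing billiards, contraction is guaranteed only at returns to $Y$. The quotiented observable then need not be locally bounded, even after inducing, and the twisted operators no longer act on H\"older functions. The principal existing results are the following.

\vspace{1ex}\noindent(a) Local limit theorems hold for uniformly expanding and hyperbolic maps~\cite{RE83,GH88}, for Gibbs-Markov maps~\cite{AD01}, and for Young towers with exponential tails~\cite{SV04,SV07}.

\vspace{1ex}\noindent(b) Gou\"ezel~\cite{G05} treats noninvertible maps with polynomial tails, using operator renewal theory.

\vspace{1ex}\noindent(c) Dolgopyat \& N\'andori~\cite{DN20} prove the MLLT for flows with exponential contraction along stable leaves. P\`ene \& Terhesiu~\cite{PT} prove it for the displacement of the infinite horizon Lorentz gas, which is in effect constant on stable leaves.

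\vspace{1ex}\noindent(d) Melbourne, P\`ene \& Terhesiu~\cite{MPT} prove stable and nonstandard Gaussian MLLTs for intermittent maps and flows. When the contraction is subexponential, they have to restrict the class of H\"older observables.

\vspace{1ex}
It is pointed out in~\cite[Introduction, item~(iii)]{MPT} that the general case of slow contraction is unresolved, even in the regime of the standard central limit theorem (CLT). Here we resolve it, for maps and flows and for Gaussian and stable limits together. Our theorem deduces the local limit law from the global one, so it needs no tail asymptotics for $r$. It also removes two other restrictions listed in~\cite{MPT}: the induced map need not be a first return map, and the induced observable need not be jointly nondegenerate with the return time. We do not obtain error rates, nor do we treat $\alpha$-stable limits with $\alpha<2$ and $d\ge\alpha^2$, for which~\cite{MPT} has results under extra hypotheses.

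The starting point is an idea of Melbourne \& Varandas~\cite{MV16}, who used it to construct martingale approximations. After inducing, the error caused by sliding along a stable leaf is $O(\gamma^j\,r\circ F^j)$ at the $j$th return. This is unbounded, but $j+1$ applications of the transfer operator replace $r\circ F^j$ by its mean. One should therefore induce first, and then quotient and apply the transfer operator in a single step. We carry this out for products in place of sums:
\begin{itemize}
\item[(i)] Induce to the invertible extension of $F$.
\item[(ii)] Build twisted operators that quotient one symbol at a time, averaging over that symbol as they do so.
\item[(iii)] Read off their leading eigenvalue from the global limit law.
\item[(iv)] Return to the original time by a renewal theorem.
\end{itemize}
The space in~(ii) is a symbolic relative of the anisotropic spaces of~\cite{BKL02,DL08,GL20}. Step~(iv) borrows dyadic decompositions from renewal theory~\cite{B88,GH13} and the smoothing argument of~\cite[Chapter~10]{Breiman}.

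Section~\ref{sec-main} contains the main theorem and two corollaries. The proof occupies Section~\ref{sec-proof}, and Section~\ref{sec-ex} gives a criterion for aperiodicity followed by examples.

\section{Main result}\label{sec-main}

Let $(M,d_M)$ be a bounded Borel subset of a Polish space and let $f:M\to M$ be measurable. We are given a Borel set $Y\subset M$, a countable partition $\{Y_a\}_{a\in\cA}$ of $Y$, and $r:Y\to\Z^+$ with constant value $r(a)$ on $Y_a$. The map $F=f^r$ sends $Y$ to itself and preserves a probability measure $\mu_Y$. Each point of $Y$ has an itinerary in $\Omega^+=\cA^{\{0,1,\dots\}}$, whose law we denote by $\bar\mu$. The separation time $s(\cdot,\cdot)$ is the first index at which two itineraries differ. We assume that for some $C\ge1$, $\gamma_0\in(0,1)$:
\begin{itemize}
\item[(A1)] The transfer operator of the shift on $(\Omega^+,\bar\mu)$ is $u\mapsto\sum_a g(ax)u(ax)$, where $g>0$, $\sum_ag(ax)=1$ and $|\log g(ax)-\log g(ax')|\le C\gamma_0^{s(x,x')}$.
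\item[(A2)] $d_M(f^\ell F^jy,f^\ell F^jy')\le C(\gamma_0^j+\gamma_0^{s(y,y')-j})$ for all $y,y'\in Y$, $0\le j<s(y,y')$ and $0\le\ell\le r(F^jy)$.
\item[(A3)] $r\in L^p(Y)$ for some $p>1$.
\end{itemize}
Condition (A1) says that the quotient of $F$ is Gibbs-Markov with full branches. Condition (A2) asks for hyperbolicity only at returns to $Y$, as in~\cite{MV16,CDKM}. The measure $\mu_M$ is the normalisation of $\sum_{\ell\ge0}f^\ell_*(\mu_Y|_{\{r>\ell\}})$.

We use one notation for discrete and continuous time. For \emph{maps}, set $\T=\Z$, $(X,\mu_X)=(M,\mu_M)$, $f_s=f^s$ and $\varphi=r$. For \emph{flows}, set $\T=\R$ and take a roof function $h:M\to(0,1]$ with $|h(x)-h(x')|\le C(d_M(x,x')+d_M(fx,fx'))^\eta$ for some $\eta>0$. Then $f_s$ is the suspension on $X=\{(x,s):0\le s<h(x)\}\subset M\times\R$, the measure $\mu_X$ is $\mu_M\times{\rm Leb}$ normalised, and $\varphi=\sum_{\ell<r}h\circ f^\ell$. Integrals over $\Z$ are sums, with $\int_0^T$ running over $0\le s<T$.

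Let $G=\R^d$. For maps we also allow $G=\R^e\times\Z^{d-e}$. Put $H=G\times\T$. Elements of the dual group $\widehat H$ are written $\tau=(t,b)$, with coordinates dual to $\Z$ taken modulo $2\pi$. Given a H\"older observable $v:X\to G$, let $v_T=\int_0^Tv\circ f_s\,ds$. We consider two hypotheses.
\begin{itemize}
\item[(H1)] \emph{Limit law.} There are $\alpha\in(1,2]$ and $a_T$, regularly varying of index $1/\alpha$, such that $\int e^{it\cdot v_T/a_T}\,d\mu_X\to e^{-\Lambda(t)}$ for $t\in\R^d$. Here $\Lambda$ is continuous, $\Lambda(ut)=u^\alpha\Lambda(t)$ for $u>0$, and $\operatorname{Re}\Lambda(t)>0$ for $t\ne0$.
\item[(H2)] \emph{Aperiodicity.} For $(t,b)\in\widehat H\setminus\{0\}$, no measurable $u:X\to S^1$ satisfies $u\circ f_s=e^{i(t\cdot v_s+bs)}u$ a.e.\ for every $s\ge0$.
\end{itemize}
The limit in (H1) is a nondegenerate centred normal or stable law. We write $\rho$ for its density. A function $\zeta:X\to\R$ is \emph{admissible} if it is bounded, continuous $\mu_X$-a.e., and
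\begin{equation}\label{eq-adm}
\int_{\{r>T\}}\int_0^{\varphi(y)}|\zeta(f_sy)|\,ds\,d\mu_Y(y)=o(a_T^{-d}).
\end{equation}

\begin{thm}\label{thm-main}
Assume (H1) and (H2), and let $r\in L^p(Y)$ with $p>\max\{1,d/\alpha\}$. Then for all admissible $\zeta_1,\zeta_2$ and all $\xi\in C_c(G)$,
\begin{equation}\label{eq-MLLT}
a_T^d\int\zeta_1\;\xi(v_T-z)\;\zeta_2\circ f_T\,d\mu_X
=\rho(z/a_T)\int\zeta_1\,d\mu_X\int\zeta_2\,d\mu_X\int_G\xi+o(1)
\end{equation}
as $T\to\infty$, uniformly in $z\in G$.
\end{thm}

\begin{rmk}
H\"older continuity is used only to obtain~\eqref{eq-holder} below. The theorem holds for any bounded observable satisfying that estimate, such as the cell-change function of a periodic billiard with finite horizon.
\end{rmk}

\begin{cor}[Local CLT]\label{cor-CLT}
Let $r\in L^p(Y)$ with $p=\max\{2,1+d/2\}$, and let $v$ be aperiodic with mean zero. Then $T^{-1/2}v_T$ converges to a nondegenerate normal law, and~\eqref{eq-MLLT} holds with $a_T=T^{1/2}$ for all bounded a.e.\ continuous $\zeta_1,\zeta_2$.
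\end{cor}

\begin{proof}
Let $V=\int_0^\varphi v\circ f_s\,ds$. The main theorem of~\cite{MV16}, whose proof needs only (A1) and~\eqref{eq-holder}, writes $V$ as an $L^2$ reverse martingale increment plus an $L^2$ coboundary. This gives the CLT for $v$ (see~\cite{MV16,MT04}). It also shows that if the variance vanishes in a direction $t\neq0$, then $t\cdot V=W\circ F-W$ for some $W$. In the notation of Lemma~\ref{lem-descend} below, we would then have $\omega=(\delta t,0)\in\Gamma$ with $u_\omega=e^{i\delta W}$, and $\int\tilde u_\omega\,d\mu_\Delta\to1$ as $\delta\to0$. That contradicts the lemma, so (H1) holds. Finally,~\eqref{eq-adm} holds since $\int_{\{r>T\}}r\,d\mu_Y=o(T^{1-p})$.
\end{proof}

\begin{cor}[Stable and nonstandard MLLT]\label{cor-stable}
Assume (H1) and (H2), with $r\in L^p(Y)$ for all $p<\alpha$. Let $\zeta_1,\zeta_2$ be bounded and a.e.\ continuous. Then~\eqref{eq-MLLT} holds in each of the following cases.
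\begin{itemize}
\item[(a)] $d<\alpha(\alpha-1)$.
\item[(b)] $d<\alpha^2$, and $\zeta_1,\zeta_2$ vanish outside $Z$ (outside $Z\times\R$ for flows), where $Z\subset M$ is such that $\sum_{\ell<r}1_Z\circ f^\ell$ has moments of all orders on $Y$.
\end{itemize}
\end{cor}

\begin{proof}
For each $p<\alpha$, the left side of~\eqref{eq-adm} is $O(T^{1-p})$. In case~(b) it is $O(T^{-p})$, by H\"older's inequality.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

Subsection~\ref{sec-code} introduces symbolic coordinates. The twisted operators are constructed in Subsection~\ref{sec-op}, and their leading eigenvalue is found in Subsection~\ref{sec-eig}. Subsection~\ref{sec-ren} contains the renewal estimate, from which Theorem~\ref{thm-main} is deduced in Subsection~\ref{sec-end}. Passing to an asymptotically equivalent function, we take $a_T$ to be continuous and strictly increasing in the real variable $T$.

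\subsection{The inducing step}\label{sec-code}

Let $\Omega^-=\cA^{\{\dots,-2,-1\}}$ and $\Omega=\Omega^-\times\Omega^+$, with shift $F(w,ax)=(wa,x)$. The invariant extension $\mu$ of $\bar\mu$ is mixing. Given $x\in\Omega^+$, let $\nu_x$ be the conditional law of $w$. It gives mass $g_n(\ba x)$ to the pasts ending in the word $\ba=a_0\cdots a_{n-1}$, where $g_n$ is the product of $g$ along the first $n$ shifts. Write $\mu[\ba]$ for the measure of the cylinder. By (A1),
\begin{equation}\label{eq-GM}
C^{-1}\mu[\ba]\le g_n(\ba x)\le C\mu[\ba],\qquad
|g_n(\ba x)-g_n(\ba x')|\le C\mu[\ba]\gamma_0^{s(x,x')}.
\end{equation}
On $\Omega^-$, let $s(w,w')$ be the length of the longest common ending. For $\theta\in(0,1)$ we use the metric $\theta^s$ on $\Omega^\pm$ and the maximum of the two on $\Omega$. The Lipschitz constant is $|\cdot|_\theta$, and $\Lip_\theta$ has norm $\|\cdot\|_\theta=|\cdot|_\infty+|\cdot|_\theta$. For a function $U$ on $\Omega$, set $U^a(w,x)=U(w,ax)$.

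The natural extension $\widetilde Y$ of $(Y,F,\mu_Y)$ consists of two-sided orbits $(y_j)$. If two of them share their itinerary for $|j|\le n$, then by (A2) we have $d_M(f^\ell y_0,f^\ell y_0')\le C\gamma_0^n$ for $0\le\ell\le r(y_0)$. Hence itineraries identify $\widetilde Y$ with a subset of $\Omega$ which has full measure and is therefore dense. Functions on $Y$ are viewed as functions of $y_0$. Define
\[
V(y,s)=v_{\min\{s,\varphi(y)\}}(y),\qquad V(y)=v_{\varphi(y)}(y),\qquad \Psi=(V,\varphi)\in H,
\]
and let $V_k,\varphi_k,\Psi_k$ denote Birkhoff sums for $F$. We have $|\Psi|\le Cr$, and there is $\gamma\in[\gamma_0,1)$ such that
\begin{equation}\label{eq-holder}
|\Psi^a|_\gamma+\sup_{s\ge0}|V(\cdot,s)^a|_\gamma\le Cr(a)\qquad\text{for all $a\in\cA$.}
\end{equation}
For maps this follows by comparing two excursions term by term. For flows, compare them one lap of $h$ at a time. Matching times then differ by $O(r\gamma^n)$, which is harmless because $V(y,\cdot)$ is Lipschitz. By~\eqref{eq-holder}, these functions extend to $\Omega$ with the same bounds.

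Let $\bphi=\int\varphi\,d\mu$ and $\Delta=\{(y,s)\in\widetilde Y\times\T:0\le s<\varphi(y)\}$, with measure $\mu_\Delta=\bphi^{-1}\mu\times ds$. The suspension on $\Delta$, again written $f_s$, is invertible and ergodic. It has $X$ as a factor under $(y,s)\mapsto f_sy_0$, and we lift functions on $X$ without changing notation. Define $N(y,s)$ by $\varphi_N(y)\le s<\varphi_{N+1}(y)$. Then
\begin{equation}\label{eq-lap}
v_T(y,s)=V_N(y)-V(y,s)+V(F^Ny,\,s+T-\varphi_N(y)),\qquad N=N(y,s+T).
\end{equation}

Let $\Gamma$ be the group of those $\omega\in\widehat H$ for which $u_\omega\circ F=e^{i\omega\cdot\Psi}u_\omega$ has a measurable solution $u_\omega:\Omega\to S^1$. We take $u_0=1$. Since $F$ need not be a first return map, (H2) does not force $\Gamma$ to be trivial. However, its nonzero elements cannot be seen from $X$.

\begin{lemma}\label{lem-descend}
Assume (H2). For $\omega=(t,b)\in\Gamma$, set $\tilde u_\omega(y,s)=u_\omega(y)e^{i(t\cdot V(y,s)+bs)}$. If $\omega\ne0$, then $\int\zeta\,\tilde u_\omega\,d\mu_\Delta=0$ for all $\zeta\in L^\infty(X)$.
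\end{lemma}

\begin{proof}
Let $\cF_0$ be the $\sigma$-algebra lifted from $X$. As $s\to\infty$, the $\sigma$-algebras $f_s\cF_0$ increase to an invariant one, $\cF$. The function $\tilde u_\omega$ solves the equation in (H2) on $\Delta$, and hence so does $u=\mathbb E(\tilde u_\omega|\cF)$. By this equation, $u$ and $u\circ f_s$ are equally far from $L^2(\cF_0)$. That distance equals the distance from $u$ to $L^2(f_s\cF_0)$, which tends to zero. So $u$ is a function on $X$. Its modulus is constant by ergodicity, and (H2) gives $u=0$.
\end{proof}

\subsection{Twisted operators}\label{sec-op}

Fix a noninteger $q$ with $\max\{1,d/\alpha\}<q<p$. Set $\eps=\min\{p-q,\frac12\}$ and $\theta=\gamma^{\eps/2}$. We have the interpolation inequality
\begin{equation}\label{eq-int}
|E|_{\theta^2}\le 2|E|_\infty^{1-\eps}|E|_\gamma^\eps .
\end{equation}

Let $\cB$ be the Banach space of bounded linear maps $m:\Lip_\theta(\Omega^-)\to\Lip_\theta(\Omega^+)$, over $\mathbb C$, and write $m_x(\psi)=(m\psi)(x)$. By~\eqref{eq-GM}, the family $\nu=(\nu_x)$ lies in $\cB$. Thus an element of $\cB$ records the quotient of a density after multiplication by each test function on the stable leaf.

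For $m\in\cB$, $\psi\in\Lip_\theta(\Omega^-)$, $E\in\Lip_{\theta^2}(\Omega)$ and a word $\ba$ of length $n$,
\begin{equation}\label{eq-basic}
\bigl\|x\mapsto g_n(\ba x)\,m_x\bigl(E(\cdot,x)\psi\bigr)\bigr\|_\theta\le C\mu[\ba]\,\|m\|\,\|E\|_{\theta^2}\|\psi\|_\theta .
\end{equation}
Indeed, the mixed second difference of $E$ is at most $2|E|_{\theta^2}\min\{\theta^{2s(w,w')},\theta^{2s(x,x')}\}$. Hence $\|E(\cdot,x)-E(\cdot,x')\|_\theta\le3|E|_{\theta^2}\theta^{s(x,x')}$, and~\eqref{eq-basic} follows from~\eqref{eq-GM} on varying the three occurrences of $x$ in turn.

For $U:\Omega\to\mathbb C$ with $\|U\|_*=\sum_a\mu[a]\|U^a\|_{\theta^2}<\infty$, define
\[
(\cL[U]m)_x(\psi)=\sum_{a\in\cA}g(ax)\,m_{ax}\bigl(U^a(\cdot,x)\,\psi(\cdot\,a)\bigr).
\]
By~\eqref{eq-basic}, $\cL[U]$ acts on $\cB$ with $\|\cL[U]\|\le C\|U\|_*$. The large Lipschitz constant of $U^a$ is met only in the presence of the weight $g(ax)$.

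Call $W:\Omega\to\mathbb C$ \emph{regular} if $x\mapsto W(\cdot,x)\in\Lip_\theta(\Omega^-)$ is continuous with $\bar\mu$-integrable norm. For such $W$, put $\langle m,W\rangle=\int m_x(W(\cdot,x))\,d\bar\mu(x)$. Then $U\,(W\circ F)$ is regular too, and by (A1),
\[
\langle\cL[U]m,W\rangle=\langle m,U\,(W\circ F)\rangle,\qquad\langle\nu,W\rangle=\int W\,d\mu .
\]
The twisted operators are $L_\tau=\cL[e^{i\tau\cdot\Psi}]$. Iterating the last display gives
\begin{equation}\label{eq-rep}
\int U\;e^{i\tau\cdot\Psi_k\circ F}\;U'\circ F^{k+1}\,d\mu=\langle\cL[U']L_\tau^k\cL[U]\nu,1\rangle .
\end{equation}

Say that $U$ has \emph{size} $S$, where $S$ is a function of $a$, if $|U^a|_\infty\le S(a)$ and $|U^a|_\gamma\le S(a)r(a)$. Sizes multiply, up to a factor $2$, and~\eqref{eq-int} gives
\begin{equation}\label{eq-size}
\|U\|_*\le3\int S\,r^\eps\,d\mu .
\end{equation}

\begin{prop}\label{prop-smooth}
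The family $\tau\mapsto L_\tau$ is $C^q$ in operator norm. This remains true when $b$ ranges over the closed upper half-plane.
\end{prop}

\begin{proof}
Let $\tau,\tau'$ lie in a bounded set. By~\eqref{eq-holder}, a derivative of $e^{i\tau\cdot\Psi}$ of order $k$ in $\tau$ has size $Cr^k$. Consequently the difference of its values at $\tau$ and $\tau'$ has size $Cr^k\min\{1,|\tau-\tau'|r\}$. For $k\le[q]$, this is at most $Cr^q|\tau-\tau'|^{q-[q]}$. Now apply~\eqref{eq-size}, noting that $q+\eps\le p$.
\end{proof}

\begin{prop}\label{prop-key}
Let $\tau\in\widehat H$.
\begin{itemize}
\item[(a)] $\sup_n\|L_\tau^n\|<\infty$, and $L_\tau$ has essential spectral radius less than $1$.
\item[(b)] If $\tau\notin\Gamma$, then $I-L_\tau$ is invertible.
\item[(c)] If $\tau\in\Gamma$, then $1$ is a simple eigenvalue and the rest of the spectrum lies in a disc of radius less than $1$. For bounded $U,U'$ with finite norm $\|\cdot\|_*$, the eigenprojection $\Pi_\tau$ satisfies
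\[
\langle\cL[U']\Pi_\tau\cL[U]\nu,1\rangle=\int U\,\bar u_\tau\circ F\,d\mu\int U'u_\tau\,d\mu .
\]
\end{itemize}
\end{prop}

\begin{proof}
(a) With $E_\ba(w,x)=e^{i\tau\cdot\Psi_n(w,\ba x)}$, we have
\[
(L_\tau^nm)_x(\psi)=\sum_{\ba\in\cA^n}g_n(\ba x)\,m_{\ba x}\bigl(E_\ba(\cdot,x)\psi(\cdot\,\ba)\bigr).
\]
By~\eqref{eq-holder}, $|E_\ba|_\gamma\le C\sum_{j<n}r(a_j)\gamma^{\min\{j,n-1-j\}}$. As in~\cite[Section~3]{MV16}, the unbounded factors are disposed of by the identity
\begin{equation}\label{eq-mean}
\sum_{\ba\in\cA^n}\mu[\ba]\,r(a_j)=\int r\,d\mu,\qquad 0\le j<n.
\end{equation}
Together with~\eqref{eq-basic}, this bounds $\|L_\tau^n\|$.

Now take words of length $2n$ and fix $(w_0,x_0)\in\Omega$. Put
\[
E^-_\ba(w)=\prod_{j<n}e^{i\tau\cdot\Psi(F^j(w,\ba x_0))},\qquad
E^+_\ba(x)=\prod_{n\le j<2n}e^{i\tau\cdot\Psi(F^j(w_0,\ba x))},
\]
and $R_\ba=\sum_{j<2n}r(a_j)$. By~\eqref{eq-holder}, the functions $E_\ba$ and $E_\ba^-E_\ba^+$ have $\|\cdot\|_\gamma$ at most $CR_\ba$, and they differ by at most $C\gamma^nR_\ba$. Hence $\|E_\ba-E_\ba^-E_\ba^+\|_{\theta^2}\le C\gamma^{n/2}R_\ba$ by~\eqref{eq-int}. Also, $x\mapsto m_{\ba x}-m_{\ba x_0}$ has norm at most $2\theta^{2n}\|m\|$ in $\cB$, and $\|\psi(\cdot\,\ba)-\psi(w_0\ba)\|_\theta\le2\theta^{2n}\|\psi\|_\theta$. Making these three replacements leads to the operator
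\[
(K_nm)_x(\psi)=\sum_{\ba\in\cA^{2n}}m_{\ba x_0}(E^-_\ba)\;g_{2n}(\ba x)E_\ba^+(x)\,\psi(w_0\ba).
\]
By~\eqref{eq-basic} and~\eqref{eq-mean}, $\|L_\tau^{2n}-K_n\|\le Cn(\gamma^{n/2}+\theta^{2n})\to0$. The summands of $K_n$ have rank one and norm at most $C\mu[\ba]R_\ba$, so $K_n$ is compact. This proves~(a).

(b) Suppose that $L_\tau m=\lambda m$ with $|\lambda|=1$. Then $|m_x(\psi)|=\lim_n|(K_nm)_x(\psi)|$. Split $\ba$ into halves $\ba'\ba''$. We have
\begin{gather*}
g_{2n}(\ba x)\le C\mu[\ba']g_n(\ba''x),\qquad
\|E_\ba^-\|_\theta\le1+C\sum_{j<n}\gamma^jr(a_j),\\
|\psi(w_0\ba)|\le|\psi(w_0\ba'')|+\theta^n\|\psi\|_\theta .
\end{gather*}
Summing over $\ba'$ by~\eqref{eq-mean}, then over $\ba''$, and letting $n\to\infty$, we obtain $|m_x(\psi)|\le C\|m\|\,\nu_x(|\psi|)$. Therefore $|\langle m,W\rangle|\le C\|m\|\int|W|\,d\mu$, and there is $u\in L^\infty(\mu)$ with $\langle m,W\rangle=\int uW\,d\mu$ for all regular $W$. Regular functions are dense in $L^1$, so $u$ is unique, and duality gives
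\[
\lambda\,u\circ F=e^{i\tau\cdot\Psi}u .
\]
The linear map $m\mapsto u$ is injective, since $m_x(\psi)$ is continuous in $x$ and $\bar\mu$ has full support. By ergodicity $|u|$ is constant. So if $1$ is an eigenvalue then $\tau\in\Gamma$, and (b) follows from~(a).

(c) If $\tau\in\Gamma$ and $m\neq0$ is as above, then $u/u_\tau$ is an eigenfunction of the mixing map $F$. Hence $\lambda=1$ and $u$ is a multiple of $u_\tau$. Bounded powers exclude Jordan blocks, so $L_\tau^k$ converges exponentially to a projection $\Pi_\tau$ of rank at most one. The left side of~\eqref{eq-rep} equals $\int U\,\bar u_\tau\circ F\,(U'u_\tau)\circ F^{k+1}\,d\mu$. Mixing now yields the stated formula, which shows that $\Pi_\tau\ne0$.
\end{proof}

\subsection{The leading eigenvalue}\label{sec-eig}

Let $\omega\in\Gamma$. By perturbation theory, for small $\tau$ the operator $L_{\omega+\tau}$ has a simple eigenvalue $\lambda_\omega(\tau)$ with projection $\Pi_\omega(\tau)$, both $C^q$ in $\tau$, and
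\begin{equation}\label{eq-pert}
L_{\omega+\tau}^k=\lambda_\omega(\tau)^k\Pi_\omega(\tau)+O(\kappa^k)
\end{equation}
uniformly, for some $\kappa<1$. For real $\tau$ we have $|\lambda_\omega(\tau)|\le1$. Set $D_\omega=1-\lambda_\omega$.

\begin{lemma}\label{lem-eig}
For each $\omega\in\Gamma$, locally uniformly in $(t,b)\in\R^{d+1}$,
\[
\lim_{T\to\infty}TD_\omega(t/a_T,b/T)=\bphi\,(\Lambda(t)-ib).
\]
\end{lemma}

\begin{proof}
First let $\omega=0$. Since $L_0\nu=\nu$ and $\langle L_0m,1\rangle=\langle m,1\rangle$, we have $\Pi_0=\langle\cdot,1\rangle\nu$ and $\partial_b\lambda_0(0)=i\bphi$. By Proposition~\ref{prop-smooth},
\begin{equation}\label{eq-b}
D_0(t,b)=D_0(t,0)-i\bphi b+o(|b|)\quad\text{as $(t,b)\to0$, $\operatorname{Im}b\ge0$.}
\end{equation}
So it suffices to show that $TD_0(t',i/T)\to\bphi(1+\Lambda(t))$ whenever $t'=t_T/a_T$ with $t_T\to t$.

The distributions of the last two terms in~\eqref{eq-lap} do not depend on time. Hence (H1) and regular variation give
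\[
\int e^{it'\cdot V_{N(y,s+S)}(y)}\,d\mu_\Delta(y,s)\to e^{-u\Lambda(t)}\quad\text{when $S/T\to u>0$.}
\]
Integrate over $S\ge0$ against $T^{-1}e^{-S/T}$. The limit is $(1+\Lambda(t))^{-1}$. Translating this weight by $s$ alters it by $O(\min\{1,s/T\})$ in $L^1$, so $N(y,s+S)$ may be replaced by $N(y,S)$. With $\tau=(t',i/T)$ and $W_T=\int_0^\varphi e^{-s/T}ds$, we obtain
\[
\frac1{\bphi T}\sum_{k\ge0}\int\varphi\,e^{i\tau\cdot\Psi_k}\,W_T\circ F^k\,d\mu\to\frac1{1+\Lambda(t)},
\]
the series being absolutely convergent. The contribution of $k=0$ tends to zero by dominated convergence. The functions $W_T$ and $\varphi e^{i\tau\cdot\Psi}$ have size $Cr$. By~\eqref{eq-rep} and~\eqref{eq-pert}, the integral with index $k+1$ is $c_T\lambda_0(\tau)^k+O(\kappa^k)$, where
\[
c_T=\int W_T\,d\mu\int\varphi e^{i\tau\cdot\Psi}d\mu+o(1)\to\bphi^2 .
\]
Convergence of the series forces $|\lambda_0(\tau)|<1$. Summing it gives $TD_0(\tau)\to\bphi(1+\Lambda(t))$, as required.

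For general $\omega$, let $\delta>0$. Choose $U'$ depending on finitely many coordinates, with $|U'|\le1$ and $\int|U'-\bar u_\omega|\,d\mu<\delta$. For real $\tau$,
\[
\int\overline{U'}\,e^{i(\omega+\tau)\cdot\Psi_n}\,U'\circ F^n\,d\mu=\int e^{i\tau\cdot\Psi_n}\,d\mu+O(\delta).
\]
Apply~\eqref{eq-rep} with $U=\overline{U'}\circ F$, together with~\eqref{eq-pert} and Proposition~\ref{prop-key}(c). As $\tau\to0$ and $n\to\infty$, the two sides are $\lambda_\omega(\tau)^n$ and $\lambda_0(\tau)^n$, up to $O(\delta)+o(1)$. Since $\delta$ is arbitrary, $\lambda_\omega(t/a_n,b/n)^n\to e^{-\bphi(\Lambda(t)-ib)}$ locally uniformly. Taking the continuous logarithms that vanish at the origin proves the lemma for integer $T$. Local uniformity extends it to real $T$.
\end{proof}

Define $\sigma(t)$ for small $t$ by $\sigma(0)=0$ and $\sigma(t)=1/T$ when $|t|=1/a_T$. Lemma~\ref{lem-eig}, applied on the unit sphere, gives $\operatorname{Re}D_\omega(t,0)\ge c\sigma(t)$ and $|D_\omega(t,0)|\le C\sigma(t)$. Applied at $t=0$, it gives $\partial_bD_\omega(0)=-i\bphi$, so~\eqref{eq-b} holds for $D_\omega$ with $b$ real. Therefore, near the origin,
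\begin{equation}\label{eq-D}
c(\sigma(t)+|b|)\le|D_\omega(t,b)|\le C(\sigma(t)+|b|).
\end{equation}
In particular $\Gamma$ is a discrete subgroup of $\widehat H$. Since $\sigma(t)\ge c|t|^3$, the function $1/D_\omega$ is integrable near the origin.

\begin{rmk}\label{rmk-DA}
The convergence in (H1) is used only in Lemma~\ref{lem-eig}. Let $m_t$ be the leading eigenvector of $L_{(t,0)}$ with $\langle m_t,1\rangle=1$. Then
\[
\lambda_0(t,0)=\int e^{it\cdot V}d\mu+\langle(L_{(t,0)}-L_0)(m_t-\nu),1\rangle=\int e^{it\cdot V}d\mu+O(|t|^2).
\]
So when $T/a_T^2\to0$, that convergence can be replaced by the condition that $T(1-\int e^{it\cdot V/a_T}d\mu)\to\bphi\Lambda(t)$ locally uniformly. This is the classical domain of attraction condition for $V$.
\end{rmk}

\subsection{A renewal estimate}\label{sec-ren}

Let $\cS$ be the class of functions $\chi(\bh)=(2\pi)^{-d-1}\int\hat\chi(\tau)e^{i\tau\cdot\bh}\,d\tau$ on $H$ with $\hat\chi\in C_c^\infty(\widehat H)$. It is closed under translation and under multiplication by characters. It contains nonnegative functions exceeding $1$ on any given compact set, and also an even nonnegative approximate identity. For $\chi\in\cS$ and $T\in\T$, define for a.e.\ $t$
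\[
\cR_T(t)=\frac1{2\pi}\int\hat\chi(t,b)\,e^{-ibT}(I-L_{(t,b)})^{-1}\,db .
\]
In the next statement, the circle coordinates of $t-t_0$ are taken in $[-\pi,\pi)$.

\begin{lemma}\label{lem-ren}
As $T\to\infty$,
\[
\int\Bigl\|\cR_T(t)-\bphi^{-1}\!\!\sum_{\omega=(t_0,b_0)\in\Gamma}\!\!\hat\chi(\omega)e^{-ib_0T}e^{-\Lambda(a_T(t-t_0))}\Pi_\omega\Bigr\|\,dt=o(a_T^{-d}).
\]
In particular, $\int\|\cR_T(t)\|\,dt=O(a_T^{-d})$.
\end{lemma}

\begin{proof}
By Propositions~\ref{prop-smooth} and~\ref{prop-key}, $\hat\chi(\tau)(I-L_\tau)^{-1}$ is a compactly supported $C^q$ function plus finitely many terms $(A/D_\omega)(\tau-\omega)$. Here $A$ is $C^q$, is supported in a small ball on which~\eqref{eq-D} holds, and satisfies $A(0)=\hat\chi(\omega)\Pi_\omega$. The $C^q$ part contributes $O(T^{-q})=o(a_T^{-d})$. Set
\[
I_T(t)=\frac1{2\pi}\int e^{-ibT}\frac{A(t,b)}{D_\omega(t,b)}\,db .
\]
It remains to prove that $I_T(t/a_T)\to\bphi^{-1}A(0)e^{-\Lambda(t)}$ in $L^1(\R^d)$.

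Choose $\beta_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\beta_k(u)=\beta_0(2^{-k}u)-\beta_0(2^{1-k}u)$ for $k\ge1$. Let $I_{T,k}(t)$ be the integral $I_T(t)$ with the factor $\beta_k(b/\sigma(t))$ inserted. It vanishes unless $\varrho=2^k\sigma(t)\le C$. Substitute $b=\varrho u$. On the support of the integrand, $|u|\le2$, and $\varrho^{-1}|D_\omega(t,\varrho u)|$ is bounded above and below by~\eqref{eq-D}. Also $u\mapsto\varrho^{-1}D_\omega(t,\varrho u)$ is bounded in $C^q$, since $q>1$. So $I_{T,k}(t)$ is the Fourier transform at $\varrho T$ of a function supported in $[-2,2]$ with uniformly bounded $C^q$ norm. Hence
\begin{equation}\label{eq-dyad}
\|I_{T,k}(t)\|\le C\min\{1,(2^kT\sigma(t))^{-q}\}.
\end{equation}

Fix $t\ne0$. Then $T\sigma(t/a_T)\to|t|^\alpha$. Substituting $b=u/T$ and using Lemma~\ref{lem-eig},
\[
I_{T,k}(t/a_T)\to\frac{A(0)}{2\pi\bphi}\int e^{-iu}\,\frac{\beta_k(u/|t|^\alpha)}{\Lambda(t)-iu}\,du .
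\]
By~\eqref{eq-dyad} we may sum over $k$. Since $(\Lambda-iu)^{-1}=\int_0^\infty e^{ius}e^{-\Lambda s}ds$, Fourier inversion at $s=1$ shows that the sum is $\bphi^{-1}A(0)e^{-\Lambda(t)}$.

Finally, choose $\delta>0$ with $(\alpha-\delta)q>d$. By Potter's bounds, $T\sigma(t/a_T)\ge c\min\{|t|^{\alpha-\delta},|t|^{\alpha+\delta}\}$ for $T$ large and $|t|/a_T$ small. Summing~\eqref{eq-dyad}, we bound $\|I_T(t/a_T)\|$ by $C(1+\log(1/|t|))$ for $|t|\le1$, and by $C|t|^{-(\alpha-\delta)q}$ for $|t|>1$. Dominated convergence applies.
\end{proof}

Let $A,B\subset\Omega$ and $J,J':\Omega\to G\subset H$. Suppose that $U_t=1_Ae^{it\cdot J}$ and $U'_t=1_Be^{it\cdot J'}$ have norms $\|\cdot\|_*$ that are locally bounded in $t$. For nonnegative $\chi\in\cS$,
\begin{multline}\label{eq-sum}
\sum_{k\ge0}\int_A\chi\bigl(J+\Psi_k\circ F+J'\circ F^{k+1}-(z,T)\bigr)\,1_B\circ F^{k+1}\,d\mu\\
=(2\pi)^{-d}\int e^{-it\cdot z}\langle\cL[U'_t]\cR_T(t)\cL[U_t]\nu,1\rangle\,dt .
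\end{multline}
To see this, weight the $k$th term by $x^k$, where $0<x<1$. Fourier inversion and~\eqref{eq-rep} give the identity with $(I-xL_\tau)^{-1}$ in place of $(I-L_\tau)^{-1}$. Let $x\to1$, using monotone convergence on the left. On the right, dominated convergence applies because $|1-x\lambda_\omega|\ge\frac12|D_\omega|$. The series is thus finite, and so~\eqref{eq-sum} persists when $\chi$ is multiplied by a character.

Now let $A,B$ depend on finitely many coordinates. Apply~\eqref{eq-sum} to $F^{-1}A$ and $B$, with $J=J'=0$. By Lemma~\ref{lem-ren} and Proposition~\ref{prop-key}(c), uniformly in $z$,
\begin{multline}\label{eq-ren}
a_T^d\sum_{k\ge0}\int_A\chi(\Psi_k-(z,T))\,1_B\circ F^k\,d\mu\\
=\frac{\rho(z/a_T)}{\bphi}\sum_{\omega\in\Gamma}\hat\chi(\omega)e^{-i\omega\cdot(z,T)}\int_A\bar u_\omega\,d\mu\int_Bu_\omega\,d\mu+o(1).
\end{multline}

\subsection{Conclusion of the proof}\label{sec-end}

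\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $T_n\to\infty$ and $z_n\in G$. It is enough to prove~\eqref{eq-MLLT} along some subsequence. So we may suppose that $\rho(z_n/a_{T_n})\to\rho_*$ and that $e^{-i\omega\cdot(z_n,T_n)}\to c_\omega$ for every $\omega\in\Gamma$. Define measures on $\Omega^2\times H$ by
\[
\int\Phi\,d\cU_n=a_{T_n}^d\sum_{k\ge0}\int\Phi\bigl(y,F^ky,\Psi_k(y)-(z_n,T_n)\bigr)\,d\mu(y).
\]
Extend $\zeta_1,\zeta_2$ from $\Delta$ to $\widetilde Y\times\T$ by zero. By~\eqref{eq-lap}, the left side of~\eqref{eq-MLLT} is $\bphi^{-1}\int\Phi\,d\cU_n$, where
\[
\Phi(y,y',z',s')=\int\zeta_1(y,s)\,\zeta_2(y',s-s')\,\xi\bigl(z'-V(y,s)+V(y',s-s')\bigr)\,ds .
\]

\emph{Step 1: the limit measure.}
For compact $Q\subset H$,~\eqref{eq-ren} gives $\limsup_n\cU_n(A\times B\times Q)\le C_Q\,\mu(A)\mu(B)$. So the restrictions of $\cU_n$ to $\Omega^2\times Q$ are bounded and tight in each coordinate, and hence tight. Along a subsequence, $\cU_n$ converges to a measure $\cU$ when tested on bounded continuous functions whose support is compact in the $H$ direction.

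Let $\chi\in\cS$ be nonnegative. Apply~\eqref{eq-ren} to $\chi$ times a character, with $A=B=\Omega$. The limit is continuous in the character, so by L\'evy's continuity theorem the measures $\chi\,d\cU_n$ lose no mass at infinity in $H$. It follows that
\begin{equation}\label{eq-U}
\int_{A\times B\times H}\chi\,d\cU=\frac{\rho_*}{\bphi}\sum_{\omega\in\Gamma}c_\omega\hat\chi(\omega)\int_A\bar u_\omega\,d\mu\int_Bu_\omega\,d\mu .
\end{equation}
Using translates of a single $\chi$, we find that $\cU(\,\cdot\times Q)\le C\mu\times\mu$ for every unit cube $Q$ in $H$. Thus $\cU$ disintegrates over $\mu\times\mu$ into measures on $H$ that give uniformly bounded mass to unit cubes.

\emph{Step 2: short excursions at both ends.}
Let $\Phi_K=\Phi\,1_{\{r(y)\le K,\,r(y')\le K\}}$. This function is bounded, with compact support in the $H$ direction. The projection $\Delta\to X$ is continuous a.e., so $\zeta_1$ and $\zeta_2$ are continuous a.e.\ on $\widetilde Y\times\T$. By Fubini and dominated convergence, there is $Y_*\subset\widetilde Y$ of full measure such that $\Phi_K$, as a function on $\widetilde Y^2\times H$, is continuous at every point of $Y_*^2\times H$. This set carries $\cU$ and all the $\cU_n$. Hence $\int\Phi_K\,d\cU_n\to\int\Phi_K\,d\cU$.

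\emph{Step 3: a long excursion at one end.}
We claim that
\begin{equation}\label{eq-tail}
\limsup_n\Bigl|\int(\Phi-\Phi_K)\,d\cU_n\Bigr|\le C\int_{\{r>K\}}r^{1+\eps}\,d\mu .
\end{equation}
Write $T=T_n$ and $z=z_n$. For $(y,s)\in\Delta$, let $N=N(y,s+T)$ and $r^*=\max\{r(y),r(F^Ny)\}$. The points with $r^*>T/4$ contribute $o(1)$, by~\eqref{eq-adm} and the invariance of $\mu_\Delta$.

Consider the points with $K<r^*\le T/4$ and $v_T-z\in\operatorname{supp}\xi$. For these, $N=k+1\ge1$. Let $j=[\varphi(y)-s]$ and $j'=[s+T-\varphi_N(y)]$, so that $j\le r(y)$ and $j'\le r(F^Ny)$. Define
\[
J_j(y)=V(y)-V(y,\max\{\varphi(y)-j,0\}),\qquad J'_{j'}(y)=V(y,j').
\]
By~\eqref{eq-lap}, the vector
\[
J_j+\Psi_k\circ F+J'_{j'}\circ F^{k+1}-(z,T-j-j')
\]
lies in a fixed compact set. Choose a nonnegative $\chi\in\cS$ exceeding $1$ on that set. For given $y$ and $j$, the possible values of $s$ have measure at most $1$. By~\eqref{eq-holder}, $e^{it\cdot J_j}$ and $e^{it\cdot J'_{j'}}$ have size $C$, uniformly in $j,j'$ and in bounded $t$. Also $T-j-j'\ge T/2$.

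Apply~\eqref{eq-sum} with $A=\{r\ge j,\,r>K\}$ and $B=\{r\ge j'\}$. By~\eqref{eq-size} and Lemma~\ref{lem-ren}, the points under consideration with $r(y)>K$ have measure at most
\[
Ca_T^{-d}\sum_{j,j'\ge0}\int_{\{r\ge j,\,r>K\}}r^\eps\,d\mu\int_{\{r\ge j'\}}r^\eps\,d\mu\le Ca_T^{-d}\int_{\{r>K\}}r^{1+\eps}\,d\mu .
\]
The case $r(F^Ny)>K$ is the same, with the condition $r>K$ moved from $A$ to $B$. This proves~\eqref{eq-tail}.

\emph{Step 4: the value of the limit.}
For fixed $y,y',s$, the integrand defining $\Phi$ is bounded and supported in $O(r(y'))$ unit cubes of $H$, because $V(y',\cdot)$ is Lipschitz. The variable $s$ ranges over a set of measure at most $r(y)$. By Step~1, the $\cU$-integral of $\sup_{|\bh'|\le1}|\Phi(y,y',\cdot+\bh+\bh')|$ is therefore at most $C(\int r\,d\mu)^2$ for every $\bh\in H$. This has two consequences. First, $\int\Phi_K\,d\cU\to\int\Phi\,d\cU$, so Steps~2 and~3 give $\int\Phi\,d\cU_n\to\int\Phi\,d\cU$. Second, the function $\Theta(\bh)=\int\Phi(y,y',\cdot+\bh)\,d\cU$ is bounded and continuous.

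Let $\chi\in\cS$ be even and nonnegative with integral $1$. Applying~\eqref{eq-U} to its translates identifies the density of the convolution of $\cU$ with $\chi$, and yields
\[
\int_H\chi\Theta=\frac{\rho_*}{\bphi}\sum_{\omega\in\Gamma}c_\omega\hat\chi(\omega)
\int\Phi(y,y',\bh)\,e^{-i\omega\cdot\bh}\,\bar u_\omega(y)u_\omega(y')\,d\mu(y)\,d\mu(y')\,d\bh .
\]
The sum is finite. Take $s-s'$ and the argument of $\xi$ as new variables. The integral for $\omega=(t,b)$ becomes
\[
\bphi^2\int_G\xi(z)e^{-it\cdot z}\,dz\int\zeta_1\,\overline{\tilde u_\omega}\,d\mu_\Delta\int\zeta_2\,\tilde u_\omega\,d\mu_\Delta ,
\]
which vanishes for $\omega\ne0$ by Lemma~\ref{lem-descend}. Letting $\chi$ run through an approximate identity, we obtain
\[
\bphi^{-1}\int\Phi\,d\cU=\bphi^{-1}\Theta(0)=\rho_*\int\zeta_1\,d\mu_X\int\zeta_2\,d\mu_X\int_G\xi .
\]
This is~\eqref{eq-MLLT}.
\end{proof}

\section{Examples}\label{sec-ex}

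We first show that aperiodicity can be checked on periodic orbits, by a version of the Liv\v{s}ic argument.

\begin{prop}\label{prop-per}
If $\omega\in\Gamma$ and $F^ky_*=y_*$, then $e^{i\omega\cdot\Psi_k(y_*)}=1$.
\end{prop}

\begin{proof}
Write $u=u_\omega$. By~\eqref{eq-GM}, $\mu$ is comparable to the product of its marginals on $\Omega^\pm$. Approximating $u$ by functions of finitely many coordinates, we see that $u(F^j(w,x))-u(F^j(w',x))\to0$ in measure as $j\to\infty$. The equation for $u$ then gives
\[
|u(w,x)-u(w',x)|\le C\sum_{j\ge0}|\Psi(F^j(w,x))-\Psi(F^j(w',x))|\quad\text{a.e.}
\]
Using $F^{-1}$ gives the analogous bound when $x$ is changed. Let $S=\sum_{j\in\Z}\gamma^{|j|}r\circ F^j$. By~\eqref{eq-holder}, $|u(y)-u(y')|\le C\gamma^n(S(y)+S(y'))$ for a.e.\ pair $y,y'$ agreeing on $[-n,n]$.

Let $Z_n$ be the set of sequences that agree with $y_*$ on $[-n-k,n+k]$. By~\eqref{eq-GM}, the averages of $S$ over $Z_n$ and $F^kZ_n$ are bounded. So the averages $c_n,c_n'$ of $u$ over these two sets satisfy $|c_n|\to1$ and $c_n-c'_n\to0$. On the other hand, $c_n'=e^{i\omega\cdot\Psi_k(y_*)}c_n+o(1)$.
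\end{proof}

A solution of the equation in (H2) lifts to $\Delta$ and so yields an element of $\Gamma$. Suppose that $G=\R^d$, that $f_s$ is weak mixing, and that $F$ has periodic points on $d+2$ distinct orbits in $X$. Weak mixing excludes nontrivial solutions with $t=0$. Let $(V^i,\varphi^i)$, $0\le i\le d+1$, be the sums of $\Psi$ around these orbits. If the first $d+1$ form a basis of $\R^{d+1}$, then Proposition~\ref{prop-per} leaves countably many candidates $(t,b)$. Those with $t\ne0$ are ruled out unless $V^{d+1}$ lies in a countable union of hyperplanes. Hence (H2) holds for a residual set of mean zero H\"older observables. In the examples, $v$ is aperiodic with mean zero.

\begin{examp}
Let $\beta>1$ and $\phi(x)=x(1+(2x)^{1/\beta})$. The intermittent baker's map of~\cite[Example~4.1]{MV16} acts on $[0,1]^2$ by
\[
f(x_1,x_2)=\begin{cases}(\phi(x_1),\phi^{-1}(x_2)),&x_1<\frac12,\\ (2x_1-1,(x_2+1)/2),&x_1\ge\frac12.\end{cases}
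\]
Its contraction is only polynomial. The first return to $\{x_1\ge\frac12\}$ satisfies (A1)--(A3), with $\mu_Y(r>n)\sim cn^{-\beta}$. Each excursion spends a bounded time outside any given neighbourhood of the origin, so $V=v(0)r+o(r)$.

For $\beta>2$, Corollary~\ref{cor-CLT} applies whenever $d<2\beta-2$. For $\beta\le2$, take $d=1$ and $v(0)\ne0$. By Remark~\ref{rmk-DA}, Corollary~\ref{cor-stable} applies with $\alpha=\beta$ and $a_n=n^{1/\beta}$, or $a_n=(n\log n)^{1/2}$ when $\beta=2$. It gives~\eqref{eq-MLLT} for $\zeta_1,\zeta_2$ vanishing near the origin, and without this restriction when $\beta>(1+\sqrt5)/2$.

This example also shows that the exponent in Corollary~\ref{cor-CLT} is sharp. For $\beta\le2$ and $v(0)\neq0$, the standard CLT fails. For $2<\beta\le1+d/2$, take $v$ vanishing near the origin. Then $\mu_M(v_n=0)\ge cn^{1-\beta}\ge cn^{-d/2}$, which is incompatible with~\eqref{eq-MLLT} for $\zeta_1=\zeta_2=1$.
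\end{examp}

\begin{examp}
Bunimovich flowers and Wojtkowski's system of two falling balls, under the assumptions of~\cite{CZ05} and~\cite{BBV12} respectively, satisfy (A1) and (A2) with $r\in L^p$ for all $p<3$; see~\cite{CDKM}. Corollary~\ref{cor-CLT} gives the MLLT for $d\le3$. For flowers it applies equally to the billiard flow. For the dispersing billiards with flat points of~\cite{CZ05b}, we have $r\in L^2$ for every order of flatness, so the MLLT always holds for $d\le2$.
\end{examp}

\begin{examp}
Consider a dispersing billiard with a cusp, and a scalar observable whose weighted average at the cusp is nonzero. Then (H1) holds with $a_n=(n\log n)^{1/2}$ for an ordinary cusp~\cite{BCD11}, and with $a_n=n^{1/\alpha}$, $\alpha\in(1,2)$, for a flat cusp~\cite{JZ18}. The first return map to the set $Z$ of collisions away from the cusp has a Young tower with exponential tails, and $r\in L^p$ for all $p<\alpha$; see~\cite{CM07,JZ18,MV20}. Here $F$ is not a first return map. Corollary~\ref{cor-stable}(b) gives the MLLT for test functions supported in $Z$. By part~(a), the support condition can be dropped for ordinary cusps and for flat cusps with $\alpha>(1+\sqrt5)/2$.
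\end{examp}

\end{document}
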